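\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\eps{\varepsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Critical Correlations of the Hierarchical\\ Edwards-Anderson Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the hierarchical Ising spin glass with coupling variances
$d(x,y)^{-s}$, $\frac{1+\sqrt5}{2}<s<2$, has a critical point with divergent
susceptibility. At this point, the average $Q_n$ of
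$\bE\langle\sigma_x\sigma_y\rangle^2$ over a block of $2^n$ spins satisfies
\[ c\,2^{-\rho n}\leq Q_n\leq C\,2^{-(2-s)n/5},\qquad
   \rho=\frac{(2-s)(s-1)}{2s-3}<1 . \]
As $s\to2$, the exponent $\rho$ agrees to first order with the predicted value
$2-s$. The lower bound comes from a finite size criterion for the paramagnetic
phase that holds for all $1<s<2$.
\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

Consider spins $\sigma_x\in\{-1,1\}$ indexed by $x\in\{0,1,2,\dots\}$. An
$n$-block is a set of the form $\Lambda_n+k2^n$, where
$\Lambda_n=\{0,\dots,2^n-1\}$. For $x\neq y$ we put $d(x,y)=2^j$, with $j$ the
smallest integer such that $x$ and $y$ lie in one $j$-block. For $1<s<2$ and
$\beta>0$, the hierarchical Edwards-Anderson model in $\Lambda_\ell$ has the
Hamiltonian
\be\label{eq:H}
H_\ell(\sigma)=\beta\sum_{x<y\in\Lambda_\ell} d(x,y)^{-s/2}\,g_{xy}\,\sigma_x\sigma_y ,
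\ee
where the $g_{xy}$ are independent standard Gaussians. We write $\bE$ for the
disorder average, $\mu_\ell\propto e^{H_\ell}$ for the Gibbs measure and
$\langle\cdot\rangle_\ell$ for its expectation. Our subject is the mean square two
point function, through its block averages and the spin glass susceptibility,
\be\label{eq:Q}
Q_n^\ell=4^{-n}\sum_{x,y\in\Lambda_n}\bE\langle\sigma_x\sigma_y\rangle_\ell^2,
\qquad Q_n=\lim_{\ell\to\infty}Q_n^\ell,\qquad
\chi=\lim_{n\to\infty}2^nQ_n\in[1,\infty].
\ee
The first limit exists by Lemma \ref{lm:stab} below. The second one is monotone,
because $2^nQ_n^\ell=\sum_{y\in\Lambda_n}\bE\langle\sigma_0\sigma_y\rangle_\ell^2$.
We set
\[ \beta_c=\inf\{\beta>0:\chi(\beta)=\infty\}. \]

The model was introduced in \cite{FJP} as a hierarchical version of the long range
chain of Kotliar, Anderson and Stein \cite{KAS}. Both are used to study spin glass
criticality outside of mean field theory. The renormalization group analysis of
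\cite{KAS} predicts that $\chi$ diverges at the transition and that
\be\label{eq:pred}
Q_n(\beta_c)\approx 2^{-(2-s)n}.
\ee
For the ferromagnet \cite{BS} and for percolation \cite{Hu}, the critical
behavior on the hierarchical lattice is well understood. For the spin glass, free
energy bounds were obtained in \cite{CBG}, and the high temperature phase of long
range models was treated in \cite{FZ}. Very recently, an ordered low temperature
phase was shown to exist for all $1<s<2$, both in the hierarchical model and on the
ring \cite{PT}, and replica symmetry breaking was established in \cite{RSB}.

The existence of two phases does not say that correlations are long ranged at the
point where one of them ends. In the mean field $p$-spin model, for example, the
overlap has its paramagnetic size all the way up to the transition. In
ferromagnets, such behavior is excluded by the Simon-Lieb inequality, which turns
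fast decay at one scale into finite susceptibility. No inequality of this type is
available for \eqref{eq:H}. To our knowledge, neither the divergence of $\chi$ at
$\beta_c$ nor any nontrivial lower bound on critical correlations was known. Our
main result provides both.

\begin{theorem}\label{thm:main}
Assume that $\frac{1+\sqrt5}2<s<2$ and set
\[ \rho=\frac{(2-s)(s-1)}{2s-3}\in(0,1),\qquad
   \gamma=\frac{1-\rho}{\rho+(s-1)/2}. \]
The set $\{\beta>0:\chi(\beta)<\infty\}$ is open, and for each $\beta$ outside of
it there is $c(\beta)>0$ such that $Q_n(\beta)\geq c(\beta)2^{-\rho n}$ for all $n$.
Moreover, $0<\beta_c<\infty$, and there are $c,C>0$ such that
\be\label{eq:main}
c\,2^{-\rho n}\leq Q_n(\beta_c)\leq C\,2^{-(2-s)n/5}\qquad\text{for all }n\geq0 .
\ee
In particular $\chi(\beta_c)=\infty$. For $\beta<\beta_c$ we have that
$\chi(\beta)\geq c\,(\beta_c-\beta)^{-\gamma}$.
\end{theorem}

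The role of the Simon-Lieb inequality is played by a criterion which measures how
a single block responds to a weak Sherrington-Kirkpatrick perturbation. Let
$\theta=[(2^s-2)(1-2^{1-s})]^{-1}$, let $g'_{xy}$ be further independent standard
Gaussians, and define
\be\label{eq:delta}
X_n(\sigma)=\beta\sqrt{\frac{\theta}{2}}\;2^{-sn/2}\sum_{x,y\in\Lambda_n}g'_{xy}\sigma_x\sigma_y,
\qquad
\delta_n=-\bE\log\big\langle e^{X_n-\frac12\bE X_n^2}\big\rangle_n\geq0 .
\ee

\begin{theorem}\label{thm:crit}
For every $1<s<2$ there exists $\eps_0=\eps_0(s)>0$ with the following property.
If $\beta>0$ and $\delta_n(\beta)\leq\eps_0$ for some $n\geq0$, then
$\chi(\beta)<\infty$.
\end{theorem}

\noindent\textbf{Remarks:}
\begin{itemize}
\item[1)] We have $\rho=(2-s)+O((2-s)^2)$, so that the lower bound in
\eqref{eq:main} matches \eqref{eq:pred} to first order at $s=2$. For
$s>(3+\sqrt{17})/4$ we have $\gamma>1$. In this range, $\chi$ therefore diverges
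strictly faster than mean field theory predicts.

\item[2)] Theorem \ref{thm:crit} yields exactly the exponent in \eqref{eq:pred}
for the block with Hamiltonian $H_n+X_n$, in which the variance of every coupling
is raised by $\theta\beta^22^{-sn}$. Indeed, if $\chi(\beta)=\infty$, then
$\delta_n>\eps_0$ for all $n$, and by Lemma \ref{lm:GT} the average of
$\bE\langle\sigma_x\sigma_y\rangle^2$ over this block is at least
$4\eps_0\theta^{-1}\beta^{-2}2^{-(2-s)n}$. This holds for all $1<s<2$. The
restriction on $s$ and the gap between $\rho$ and $2-s$ in Theorem \ref{thm:main}
arise only when $X_n$ is removed.

\item[3)] The new results are Theorem \ref{thm:crit} and the lower bounds in
Theorem \ref{thm:main}. The existence of the ordered phase and the concavity of the
pressure in the variances, which we use repeatedly, are contained in \cite{PT}. We
include proofs of the forms that we need in Lemma \ref{lm:convex} and in
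Appendix \ref{appx}. The latter also gives the upper bound in \eqref{eq:main},
whose exponent we have not tried to optimize.

\item[4)] We do not prove \eqref{eq:pred} itself, and we do not prove that
$\chi(\beta)=\infty$ for every $\beta>\beta_c$. Our argument uses that the two
halves of a block are weakly coupled, so it does not cover the chain of \cite{KAS}.

\item[5)] In \cite{FJP}, each level contributes independent couplings to all pairs
in a block. Summing their variances gives the couplings in \eqref{eq:H}, after
rescaling $\beta$. The exponent called $\sigma$ there equals $s/2$.
\end{itemize}

Let us explain the idea behind Theorem \ref{thm:crit}. Denote by $R_A,R_B$ the
overlaps in the two halves $A,B$ of $\Lambda_{n+1}$. The covariance of $X_{n+1}$ is
proportional to $R_A^2+R_B^2+2R_AR_B$, and the first two terms contribute at most
$2^{1-s}\delta_n$ to $\delta_{n+1}$. The mixed term is odd under a flip of $A$. As
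in the high temperature expansion of \cite{ALR}, it should only enter a second
moment computation at second order, which suggests
\be\label{eq:heur}
\delta_{n+1}\leq 2^{1-s}\delta_n+O(\delta_n^2).
\ee
The obstacle is that $\delta_n$ is a quenched quantity, whereas a second moment
involves exponential moments of $R_A^2$, and these may be huge even if $\delta_n$
is small. We use Ehrhard's inequality to show that the exponential moments become
bounded once a set of configurations of small Gibbs mass is discarded. Discarding
it in both halves would cost a first order error, and would destroy the contraction
in \eqref{eq:heur}. We therefore keep the exceptional configurations of one half
and couple them to the regular configurations of the other through an unbalanced
Gaussian comparison.

Section \ref{sec:setup} fixes the notation and collects preliminary estimates.
Theorem \ref{thm:crit} is proved in Section \ref{sec:crit}. In Section
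\ref{sec:main}, we compare $\delta_n$ with $Q_m$ and deduce Theorem \ref{thm:main}.

\section{Setup and Preliminary Estimates}\label{sec:setup}

Unless stated otherwise, $C$ and $c$ are positive constants that depend at most on
$s$. We abbreviate
\[ \alpha=s-1,\qquad \kappa=2-s,\qquad \lambda_n=\beta^22^{-sn},\qquad
   V_n=4^n\lambda_n=\beta^22^{\kappa n}. \]
For a pair $e=\{x,y\}$ we write $\sigma_e=\sigma_x\sigma_y$, and for a set of sites
$B$ we write
\[ R_B(\sigma,\sigma')=\sum_{x\in B}\sigma_x\sigma'_x,\qquad K_B=\tfrac12R_B^2 . \]

A kernel on a finite set $\Sigma$ is a positive semidefinite function $k$ on
$\Sigma\times\Sigma$. Given a finite measure $\nu$ on $\Sigma$ and a centered
Gaussian process $X$ with covariance $k$, let
\[ Z(\nu,k)=\int e^{X(\sigma)-k(\sigma,\sigma)/2}\,d\nu(\sigma). \]
Then $\bE Z=\nu(\Sigma)$ and $\bE Z^2=\iint e^{k}\,d\nu\,d\nu$. If $\nu$ is a
probability measure, we define the deficit
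\[ D(\nu,k)=-\bE\log Z(\nu,k)=\bE\,(Z-1-\log Z)\geq0 . \]
Here only $X$ is averaged, even if $\nu$ is random. Let $\nu^X$ be the probability
measure proportional to $e^{X(\sigma)-k(\sigma,\sigma)/2}d\nu$. The definition and
Gaussian integration by parts give
\be\label{eq:chain}
D(\nu,k+k')=D(\nu,k)+\bE D(\nu^X,k'),\qquad
\frac{d}{dt}D(\nu,tk)=\frac12\,\bE\iint k\,d\nu^{\sqrt tX}d\nu^{\sqrt tX}.
\ee

We use the following classical facts. Kahane's inequality \cite{Ka} states that for
kernels with $k\leq k'$ pointwise,
\be\label{eq:Kahane}
\bE\,\Psi\big(Z(\nu,k)\big)\leq\bE\,\Psi\big(Z(\nu,k')\big)
\ee
for every convex $\Psi$ on $(0,\infty)$ with at most polynomial growth at $0$ and
$\infty$. In particular, $D(\nu,k)\leq D(\nu,k')$. Pr\'ekopa's theorem \cite{Pr}
states that marginals of log-concave functions are log-concave. The Brascamp-Lieb
inequality \cite{BL} implies that $\Var(v\cdot g)\leq|v|^2$ if $g$ has a log-concave
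density with respect to the standard Gaussian measure. Finally, let $\mathsf N$ be
the standard normal distribution function. Ehrhard's inequality \cite{Eh} implies
that $t\mapsto\mathsf N^{-1}(\bP(g+tv\in\mathcal K))$ is concave, for $g$ standard
Gaussian, $v$ a fixed vector and $\mathcal K$ a closed convex set.

The last assertion of the next lemma is the concavity property from \cite{PT}.

\begin{lemma}\label{lm:convex}
Let $E$ be a finite family of pairs in a finite set $\Lambda$, with repetitions
allowed. For $w\in\bR^E$ and independent standard Gaussians $g_e$, set
$H=\sum_ew_eg_e\sigma_e$, $G_e=\bE\langle\sigma_e\rangle^2$ and
\[ \Phi(w)=\tfrac12|w|^2-\bE\log\Big(2^{-|\Lambda|}\sum_\sigma e^{H(\sigma)}\Big). \]
Then $\partial_{w_e}\Phi=w_eG_e$ and $0\preceq\nabla_w^2\Phi\preceq1$. Moreover,
$\Phi$ is a convex function of the variances $u_e=w_e^2$.
\end{lemma}

\begin{proof}
The first identity is Gaussian integration by parts. For $v\in\bR^E$, let
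$L(\sigma)=\sum_ev_eg_e\sigma_e$. With two replicas $\sigma^1,\sigma^2$, we have
\[ |v|^2-\nabla_w^2\Phi[v,v]=\tfrac12\,\bE\big\langle (L(\sigma^1)-L(\sigma^2))^2\big\rangle . \]
Conditionally on $(\sigma^1,\sigma^2)$, the density of $g$ with respect to the
Gaussian measure is proportional to
$e^{H(\sigma^1)+H(\sigma^2)}(\sum_\sigma e^{H(\sigma)})^{-2}$, which is log-concave.
The map $g_e\mapsto g_e\sigma^1_e\sigma^2_e$ preserves this conditional law and
reverses the sign of $L(\sigma^1)-L(\sigma^2)$. Hence, the conditional mean of this
difference vanishes. By Brascamp-Lieb, its conditional second moment is at most
$\sum_ev_e^2(\sigma_e^1-\sigma_e^2)^2$. Averaging, we find
\[ \sum_ev_e^2G_e\leq\nabla_w^2\Phi[v,v]\leq|v|^2 . \]
By the chain rule,
$\nabla_w^2\Phi[v,v]=\sum_ev_e^2G_e+4\nabla_u^2\Phi[(w_ev_e),(w_ev_e)]$. Thus
$\nabla_u^2\Phi\succeq0$ when all $u_e>0$, and convexity extends to $u_e\geq0$ by
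continuity.
\end{proof}

Next, let
\[ D_n(t)=\bE\,D(\mu_n,tK_{\Lambda_n}),\qquad\text{so that}\qquad
   \delta_n=D_n(\theta\lambda_n). \]
We denote by $\langle\cdot\rangle_{n,t}$ the expectation with respect to $\mu_n$
tilted by a process with covariance $tK_{\Lambda_n}$. For $n\leq\ell$, let
$\mu_{n,\ell}$ be the product of the Gibbs measures of the $n$-blocks in
$\Lambda_\ell$, and let $k_{n,\ell}$ be the covariance of the part of $H_\ell$ that
couples different $n$-blocks. The following comparison is of Guerra-Toninelli type
\cite{GT,CBG}.

\begin{lemma}\label{lm:GT}
The function $D_n$ is convex and increasing, with $D_n(0)=0$ and
$D_n'(t)=\frac14\bE\langle R_{\Lambda_n}^2\rangle_{n,t}$. In particular,
$\delta_n\leq\theta V_n/4$. For $\ell\geq n$ and $j\geq1$, we have that
\be\label{eq:GT}
\bE\,D(\mu_{n,\ell},k_{n,\ell})\leq2^{\ell-n}\delta_n,\qquad
D_{n+j}\big(2^{\alpha(j-1)}\theta\lambda_{n+j}\big)\leq2^j\delta_n .
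\ee
\end{lemma}

\begin{proof}
A process with covariance $tK_{\Lambda_n}$ adds $t$ to the variance of each
coupling, and adds a Gaussian that does not depend on $\sigma$. The latter
contributes $t2^n/4$ to $D_n(t)$. Convexity thus follows from Lemma
\ref{lm:convex}, and the formula for $D_n'$ follows from \eqref{eq:chain}.

Let $B_i$ denote the $n$-blocks in $\Lambda_\ell$. A $p$-block with halves $B',B''$,
where $p>n$, contributes $\lambda_pR_{B'}R_{B''}$ to $k_{n,\ell}$. By
Cauchy-Schwarz, this is at most $\lambda_p2^{p-1-n}\sum_{B_i\subset B'\cup B''}K_{B_i}$.
Summing over $p$, we get with $\theta_*=(2^s-2)^{-1}$ that
\[ k_{n,\ell}+tK_{\Lambda_\ell}\leq\big(\theta_*\lambda_n+2^{\ell-n}t\big)\sum_iK_{B_i}. \]
By \eqref{eq:chain} and \eqref{eq:Kahane}, therefore,
\[ \bE D(\mu_{n,\ell},k_{n,\ell})+D_\ell(t)
   =\bE D(\mu_{n,\ell},k_{n,\ell}+tK_{\Lambda_\ell})
   \leq2^{\ell-n}D_n\big(\theta_*\lambda_n+2^{\ell-n}t\big). \]
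Both bounds follow, since $\theta_*+2^{-\alpha}\theta=\theta$.
\end{proof}

We also need that correlations at a small scale are insensitive to perturbations
at a much larger scale. We write $Q_m^{n,t}$ for the quantity $Q_m^n$ computed with
$\langle\cdot\rangle_{n,t}$.

\begin{lemma}\label{lm:stab}
For $m\leq n\leq\ell$ and $0\leq t\leq\theta\lambda_n$, we have that
\be\label{eq:stab}
\max\big(|Q_m^\ell-Q_m^n|,\;|Q_m^{n,t}-Q_m^n|\big)
\leq2\Big(\frac{\delta_n}{2^{n-m}V_m}\Big)^{1/2}\leq\sqrt\theta\,2^{-\alpha(n-m)/2}.
\ee
In particular, the limit $Q_m$ exists. It satisfies
\be\label{eq:Lip}
|\beta Q_m(\beta)-\beta'Q_m(\beta')|\leq C\,2^{\alpha m/2}|\beta-\beta'| .
\ee
\end{lemma}

\begin{proof}
Consider a system as in Lemma \ref{lm:convex}, with Gibbs measure $\mu_w$. Add to
it independent Gaussian pair couplings, and possibly a Gaussian constant, with total
covariance $k$. Let $G'_e$ be the new value of $G_e$. The function
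$\Delta(w)=\bE D(\mu_w,k)$ is nonnegative on $\bR^E$. By Lemma \ref{lm:convex},
applied to both systems, $\nabla^2\Delta\preceq1$ and
$\partial_e\Delta=w_e(G'_e-G_e)$. From
$0\leq\Delta(w-\nabla\Delta)\leq\Delta(w)-\frac12|\nabla\Delta|^2$, we obtain
\be\label{eq:selfb}
\sum_eu_e(G'_e-G_e)^2\leq2\Delta .
\ee
We apply this to $\mu_{n,\ell}$ and $k_{n,\ell}$, for which
$\Delta\leq2^{\ell-n}\delta_n$. By symmetry,
$Q_m^\ell-Q_m^n=2^{1-\ell-m}\sum_e(G_e'-G_e)$, where $e$ runs over the pairs that
lie in an $m$-block of $\Lambda_\ell$. There are at most $2^{\ell+m-1}$ such pairs,
and each has $u_e\geq\lambda_m$. Cauchy-Schwarz and \eqref{eq:selfb} give the bound
on $Q_m^\ell-Q_m^n$. For $Q_m^{n,t}$ we argue in the same way, with $\ell=n$ and
$k=tK_{\Lambda_n}$. The last inequality in \eqref{eq:stab} uses
$\delta_n\leq\theta V_n/4$.

Finally, $\nabla_w\Phi$ is $1$-Lipschitz. For the system in $\Lambda_\ell$, this gives
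\[ \sum_{e=\{x,y\}}d(x,y)^{-s}\big(\beta G_e(\beta)-\beta'G_e(\beta')\big)^2
   \leq C2^\ell(\beta-\beta')^2 . \]
The same use of Cauchy-Schwarz yields \eqref{eq:Lip} for $Q_m^\ell$, uniformly in
$\ell$. The diagonal terms $x=y$ contribute only $2^{-m}|\beta-\beta'|$.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

We begin with two lemmas about an arbitrary probability measure $\nu$ on a finite
set and an arbitrary kernel $k$. The constants in them are universal. We write
$k(\sigma,\sigma')=\varphi_\sigma\cdot\varphi_{\sigma'}$ and
$X(\sigma)=g\cdot\varphi_\sigma$ with a standard Gaussian vector $g$, so that $Z$
and $\log Z$ are convex functions of $g$. The first lemma converts a small deficit
into an exponential moment bound.

\begin{lemma}\label{lm:good}
There is a set $\cG$ of configurations such that
\[ \nu(\cG^c)\leq C\,D(\nu,16k),\qquad \iint_{\cG\times\cG}e^{k}\,d\nu\,d\nu\leq C . \]
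Whether $\sigma$ belongs to $\cG$ depends on $\sigma$ only through $\varphi_\sigma$.
\end{lemma}

\begin{proof}
Let $Z=Z(\nu,k)$ and $\cA=\{g:Z(g)>2\}$, and define
\[ \cG=\big\{\sigma:\ \bP(g+4\varphi_\sigma\in\cA)\leq\tfrac12\big\}. \]
Realize $Z'=Z(\nu,16k)$ by the vectors $4\varphi_\sigma$. A shift of $g$ shows that
\[ \tfrac12\nu(\cG^c)\leq\int\bP(g+4\varphi_\sigma\in\cA)\,d\nu
   =\bE[Z';\cA]\leq2\,\bP(Z>2)+\bE[Z';Z'>2]. \]
Since $z\leq C(z-1-\log z)$ for $z\geq2$, the right hand side is at most
$C(D(\nu,k)+D(\nu,16k))$. This proves the first bound.

Now let $Z_\cG=Z(\nu|_\cG,k)\leq Z$. For $L\geq2$, the set $\cA_L=\{Z_\cG>L\}$ is
contained in $\cA$, and its complement is closed and convex. If $\bP(\cA_L)>0$,
write $\bP(\cA_L)=\mathsf N(-r)$, where $r\geq0$ by Markov's inequality. For
$\sigma\in\cG$, the concave function
$t\mapsto\mathsf N^{-1}(\bP(g+t\varphi_\sigma\notin\cA_L))$ equals $r$ at $t=0$ and
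is nonnegative at $t=4$. Its value at $t=1$ is thus at least $3r/4$, and we obtain
\[ L\,\mathsf N(-r)\leq\bE[Z_\cG;\cA_L]
   =\int_\cG\bP(g+\varphi_\sigma\in\cA_L)\,d\nu\leq\mathsf N(-3r/4)\leq e^{-9r^2/32}. \]
As $\mathsf N(-r)\geq c(1+r)^{-1}e^{-r^2/2}$, it follows that
$L\leq C(1+r)e^{7r^2/32}\leq Ce^{15r^2/64}$. Hence
$\bP(Z_\cG>L)\leq e^{-r^2/2}\leq CL^{-32/15}$. The exponent is larger than two, so
$\bE Z_\cG^2\leq C$, which is the second bound.
\end{proof}

To add up contributions from different sets of configurations, we replace the
logarithm by the convex function $h(x)=\sqrt{1+x^2}-1$. It is $1$-Lipschitz and
satisfies
\[ h(x)\leq\min(x^2,|x|),\qquad h(x+x')\leq2h(x)+2h(x'). \]

\begin{lemma}\label{lm:h}
There is $\eps_1>0$ such that the following holds.
\begin{enumerate}
\item[(1)] If $D(\nu,k)\leq\eps_1$, then $D(\nu,k)\leq C\,\bE\,h(Z(\nu,k)-1)$.
\item[(2)] If $k\geq0$ pointwise, then
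$\bE\,h\big(Z(\nu|_S,k)-\nu(S)\big)\leq C\,D(\nu,k)$ for every set $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $z-1-\log z\leq Ch(z-1)$ when $z>\frac12$. It remains to bound
$\bE[-\log Z;Z\leq\frac12]$. By Markov's inequality,
$p=\bP(Z\leq\frac12)\leq\frac14$ if $\eps_1$ is small, and
$\bP(Z\leq2)\geq\frac12$. Pr\'ekopa's theorem shows that $x\mapsto\bP(\log Z\leq x)$
is log-concave. Hence $\bP(\log Z\leq-\log2-x)\leq pe^{-x/2}$ for $x\geq0$, and
\[ \bE[-\log Z;Z\leq\tfrac12]\leq3p\leq C\,\bE\,h(Z-1). \]
For (2), the kernel $k_S(\sigma,\sigma')=k(\sigma,\sigma')1_S(\sigma)1_S(\sigma')$
satisfies $k_S\leq k$, and $Z(\nu,k_S)-1=Z(\nu|_S,k)-\nu(S)$. We conclude by
\eqref{eq:Kahane} and the bound $h(z-1)\leq C(z-1-\log z)$.
\end{proof}

The next proposition is our substitute for the second order term in
\eqref{eq:heur}.

\begin{prop}\label{prop:two}
Let $A,B$ be disjoint sets of equal size. Let $\nu_A,\nu_B$ be independent,
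identically distributed random probability measures on the spin configurations in
$A$ and $B$, each invariant under $\sigma\mapsto-\sigma$. Assume that
$f(t)=\bE D(\nu_A,tK_A)$ is convex. If $\lambda>0$, $M\geq1$ and
$\bar f=f(64M\lambda)\leq1$, then
\[ \bE\,D(\nu_A\otimes\nu_B,\lambda R_AR_B)\leq Cf(\lambda/M)+C\bar f^{\,4/3}. \]
\end{prop}

\begin{proof}
Set $k=\lambda R_AR_B$. For $i\in\{A,B\}$, let
\[ y_i=M\lambda K_i,\qquad a_i=D(\nu_i,64y_i),\qquad
   a_i'=D\big(\nu_i,\tfrac{\lambda}{M}K_i\big), \]
so that $\bE a_i=\bar f$ and $\bE a_i'=f(\lambda/M)$. We have the pointwise bounds
\be\label{eq:AMGM}
|k|\leq\tfrac\lambda MK_A+y_B,\qquad |k|\leq y_A+\tfrac\lambda MK_B .
\ee
By \eqref{eq:Kahane}, the deficit $D=D(\nu_A\otimes\nu_B,k)$ is thus at most
$a_A'+a_B$, and also at most $a_A+a_B'$. Independence and Markov's inequality give
\[ \bE[D;a_A>\eps_1/2]\leq f(\lambda/M)+\bP(a_A>\eps_1/2)\,\bE a_B
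   \leq f(\lambda/M)+C\bar f^{\,2}, \]
and the same holds for $B$. On the remaining event we have $D\leq\eps_1$. By Lemma
\ref{lm:h} (1), it is therefore enough to bound $\bE\,h(Z-1)$ for
$Z=Z(\nu_A\otimes\nu_B,k)$.

Let $\cG_i$ be the set from Lemma \ref{lm:good} for $\nu_i$ and the kernel $4y_i$.
It is invariant under $\sigma\mapsto-\sigma$. Define
\[ b_i=\nu_i(\cG_i^c),\qquad W_i=\iint_{\cG_i\times\cG_i}y_ie^{y_i}\,d\nu_i\,d\nu_i . \]
H\"older's inequality and Lemma \ref{lm:good} show that
$W_i\leq C(\iint y_i\,d\nu_i\,d\nu_i)^{2/3}$. By \eqref{eq:chain} and the convexity
of $f$, we have $\bE\iint y_i\,d\nu_i\,d\nu_i=2M\lambda f'(0)\leq2\bar f$. Hence
\be\label{eq:bW}
\bE b_i\leq C\bar f,\qquad \bE W_i\leq C\bar f^{\,2/3}.
\ee
We now fix $\nu_A,\nu_B$ and split $Z=Z^{gg}+Z^{bg}+Z^{gb}+Z^{bb}$. The first index
records whether $\sigma_A\in\cG_A$ ($g$) or not ($b$), and the second index does the
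same for $B$.

Flipping one replica in $A$ reverses the sign of $k$. Since
$\cosh k-1\leq\frac12k^2e^{|k|}$, $k^2\leq4y_Ay_B$ and $|k|\leq y_A+y_B$, we get
\[ \bE\,h(Z^{gg}-\bE Z^{gg})\leq\Var Z^{gg}
   =\iint_{(\cG_A\times\cG_B)^2}(\cosh k-1)\leq2W_AW_B . \]
For $Z^{bg}$, we use the first bound in \eqref{eq:AMGM}. Consider the independent
variables $U=Z(\nu_A|_{\cG_A^c},\frac\lambda MK_A)$ and $U'=Z(\nu_B|_{\cG_B},y_B)$.
They satisfy $\bE U=b_A$, $\bE U'\leq1$ and $\Var U'\leq W_B$. By \eqref{eq:Kahane}
and Lemma \ref{lm:h} (2),
\[\begin{split}
\bE\,h(Z^{bg}-\bE Z^{bg})&\leq\bE\,h(UU'-b_A\bE U')\\
&\leq\bE\,h(U-b_A)+\bE\,U|U'-\bE U'|\leq Ca_A'+b_AW_B^{1/2}.
\end{split}\]
The term $Z^{gb}$ is symmetric to this one. Finally,
$\bE\,h(Z^{bb}-\bE Z^{bb})\leq2b_Ab_B$. Adding the four bounds, we arrive at
\[ \bE\,h(Z-1)\leq C\big(a_A'+a_B'+W_AW_B+b_AW_B^{1/2}+b_BW_A^{1/2}+b_Ab_B\big). \]
We average over the independent measures $\nu_A,\nu_B$ and insert \eqref{eq:bW}.
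\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $A,B$ be the halves of $\Lambda_{n+1}$, and set $t_0=\theta\lambda_{n+1}$ and
$\lambda=(1+\theta)\lambda_{n+1}$. The measure $\mu_{n+1}$ is obtained by tilting
$\mu_{n,n+1}$ with the kernel $\lambda_{n+1}R_AR_B$, and
$K_{\Lambda_{n+1}}=K_A+K_B+R_AR_B$. Applying \eqref{eq:chain} twice, we find
\[\begin{split}
\delta_{n+1}&\leq\bE D\big(\mu_{n,n+1},\,t_0(K_A+K_B)+\lambda R_AR_B\big)\\
&=2D_n(t_0)+\bE D(\nu_A\otimes\nu_B,\lambda R_AR_B),
\end{split}\]
where $\nu_i$ is the Gibbs measure of the half $i$, tilted with the kernel
$t_0K_i$. By convexity, $2D_n(t_0)\leq2^{-\alpha}\delta_n$.

We apply Proposition \ref{prop:two}, with the convex function
$f(t)=D_n(t_0+t)-D_n(t_0)$ and with $M=c_02^{\alpha j}$. If $c_0(s)$ is small and
$j\geq j_0(s)$, then
\[ M\geq1,\qquad \lambda/M\leq\theta\lambda_n-t_0,\qquad
   t_0+64M\lambda\leq2^{\alpha(j-1)}\theta\lambda_n . \]
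Convexity and $f(\theta\lambda_n-t_0)\leq\delta_n$ imply that
$f(\lambda/M)\leq C\delta_n/M$, and \eqref{eq:GT} implies that
$\bar f\leq2^j\delta_{n-j}$. We conclude that
\be\label{eq:rec}
\delta_{n+1}\leq\big(2^{-\alpha}+C2^{-\alpha j}\big)\delta_n+C\big(2^j\delta_{n-j}\big)^{4/3}
\ee
whenever $j_0\leq j\leq n$ and $2^j\delta_{n-j}\leq1$. The constants here do not
depend on $\beta$.

Set $r=2^{-7\alpha/8}$ and fix $j\geq j_0$ so large that
$r'=2^{-\alpha}+C2^{-\alpha j}<r$. Assume that $\delta_m\leq\eps_0$. We claim that
\be\label{eq:decay}
\delta_{m+i}\leq\eps_2r^i\quad\text{for all }i\geq0,\qquad\text{where }\eps_2=(2/r)^j\eps_0 .
\ee
For $i\leq j$, this follows from $\delta_{m+i}\leq2^i\delta_m$, see \eqref{eq:GT}.
For larger $i$, it follows from \eqref{eq:rec} by induction, provided that
$2^j\eps_2\leq1$ and $C(2/r)^{4j/3}\eps_2^{1/3}\leq r-r'$. These two conditions fix
$\eps_0$.

To improve the rate, choose $\eta>0$ such that
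$\frac43\big(\frac78\alpha(1-\eta)-\eta\big)>\alpha$. For large $n$, we use
\eqref{eq:rec} once more, now with $j=\lfloor\eta n\rfloor$, and we bound
$\delta_{n-j}$ by \eqref{eq:decay}. This shows that $x_n=2^{\alpha n}\delta_n$
satisfies
\[ x_{n+1}\leq(1+C2^{-cn})x_n+C'2^{-cn}, \]
where $C'$ may depend on $m$. Hence $(x_n)$ is bounded. By Lemma \ref{lm:GT},
\[ \sum_{y\in\Lambda_n}\bE\langle\sigma_0\sigma_y\rangle_n^2=4\cdot2^{-n}D_n'(0)
   \leq\frac{4\cdot 2^{-n}\delta_n}{\theta\lambda_n}=\frac{4x_n}{\theta\beta^2}. \]
The left hand side dominates $2^pQ_p^n$ for every $p\leq n$. Sending first
$n\to\infty$ and then $p\to\infty$, we obtain $\chi(\beta)<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to pass from the perturbed block back to the original model.

\begin{lemma}\label{lm:unboost}
For all $m\leq n$, we have that
\[ \delta_n\leq\tfrac12\theta\beta^2\,2^{\kappa n}Q_m
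   +\theta^2\beta^2\,2^{\kappa m-(1-2\kappa)(n-m)} . \]
\end{lemma}

\begin{proof}
By Cauchy-Schwarz, $4^{-n}\bE\langle R_{\Lambda_n}^2\rangle_{n,t}\leq Q_m^{n,t}$.
We insert this into the formula for $D_n'$ and use both bounds in \eqref{eq:stab},
the first one in the limit $\ell\to\infty$. This gives
\[ \delta_n\leq\frac{\theta V_n}4\sup_{t\leq\theta\lambda_n}Q_m^{n,t}
   \leq\frac{\theta V_n}4\,Q_m+\frac{\theta V_n}{(2^{n-m}V_m)^{1/2}}\,\delta_n^{1/2}. \]
Since $x\leq a+b\sqrt x$ implies $x\leq2a+b^2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Our assumption on $s$ means that $\kappa<(3-\sqrt5)/2$. Thus $\kappa<\frac12$ and
$\rho=\kappa(1-\kappa)/(1-2\kappa)<1$. Suppose that $\delta_n(\beta)\geq\eps_0$ for
all $n$. Given $m$, choose
\[ n=m+\Big\lceil\frac{\kappa m}{1-2\kappa}\Big\rceil+n_0, \]
where $n_0=n_0(s,\beta)$ is so large that the last term in Lemma \ref{lm:unboost}
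is at most $\eps_0/2$. Then $2^{\kappa n}\leq C(\beta)2^{\rho m}$, and we obtain
\be\label{eq:lower}
Q_m(\beta)\geq c(\beta)\,2^{-\rho m}\qquad\text{for all }m\geq0 .
\ee
As $\rho<1$, this forces $\chi(\beta)=\infty$. Together with Theorem
\ref{thm:crit}, we have shown that
\[ \{\beta:\chi(\beta)<\infty\}=\bigcup_{n\geq0}\{\beta:\delta_n(\beta)<\eps_0\}, \]
and that \eqref{eq:lower} holds outside of this set. The set is open, because each
$\delta_n$ is continuous in $\beta$. It contains all small $\beta$, because
$\delta_0=\theta\beta^2/4$. In particular, $\beta_c>0$.

By Proposition \ref{prop:app}, the sequence $Q_n$ decreases to a limit $q(\beta)$,
and
\be\label{eq:upper}
Q_n(\beta)-q(\beta)\leq C\beta^{-2/5}\,2^{-\kappa n/5}.
\ee
Since $Q_0=1$, we get $q(\beta)>0$ for large $\beta$, so that $\beta_c<\infty$. By
openness, $\chi(\beta_c)=\infty$, and \eqref{eq:lower} is the lower bound in
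\eqref{eq:main}. For $\beta<\beta_c$ we have $q(\beta)=0$. Letting
$\beta\uparrow\beta_c$ in \eqref{eq:upper} and using the continuity of $Q_n$ from
\eqref{eq:Lip}, we obtain the upper bound.

Finally, for $\beta<\beta_c$, the bounds \eqref{eq:Lip} and \eqref{eq:main} give
\[ \beta_cQ_m(\beta)\geq c\,2^{-\rho m}-C\,2^{\alpha m/2}(\beta_c-\beta). \]
If $\beta$ is close to $\beta_c$, let $m$ be the largest integer for which the
second term is at most half of the first. Then
$2^m\geq c(\beta_c-\beta)^{-1/(\rho+\alpha/2)}$, and thus
\[ \chi(\beta)\geq2^mQ_m(\beta)\geq c\,2^{(1-\rho)m}\geq c\,(\beta_c-\beta)^{-\gamma}. \]
For $\beta$ away from $\beta_c$, the bound follows from $\chi\geq1$.
\end{proof}

\appendix
\section{An Upper Bound on the Correlations}\label{appx}

Here we prove the estimate behind \eqref{eq:upper}. It is a quantitative form of
Panchenko's synchronization of overlaps \cite{Pa}. For related uses of an external
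field built on a Ruelle cascade, and of log-concavity after conditioning, see
\cite{BM,EK}.

\begin{prop}\label{prop:app}
For $1<s<2$, $\beta>0$ and $n\geq0$, we have that
$0\leq Q_n-Q_{n+1}\leq CV_n^{-1/5}$.
\end{prop}

\begin{proof}
We work in $\Lambda_\ell$ with $\ell>n$. Let $A,B$ be the halves of
$S=\Lambda_{n+1}$, and set $N=2^n$, $V=\lambda_{n+1}N^2=2^{-s}V_n$ and
$\eta=1_A-1_B$. Then
\[ \Gamma:=N^{-2}\sum_{x,y\in S}\eta_x\eta_y\,\bE\langle\sigma_x\sigma_y\rangle_\ell^2
   =N^{-2}\,\bE\langle(R_A-R_B)^2\rangle_\ell=4(Q_n^\ell-Q_{n+1}^\ell). \]
As $0\leq\Gamma\leq4$, we may assume that $V>1$. For $t\in[0,1]$, add
$t\lambda_{n+1}\eta_x\eta_y$ to the variance of each pair $\{x,y\}\subset S$. The
variances stay nonnegative and invariant under the exchange of $A$ and $B$. Let $H$
be the resulting Hamiltonian and $\Phi_t$ the function from Lemma \ref{lm:convex}.
By convexity,
\be\label{eq:a1}
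\Phi_1-\Phi_0\geq\tfrac V4\big(\Gamma-\tfrac2N\big).
\ee

\noindent\textbf{Step 1: adding a cascade.} Let $J=\lceil V^{1/5}\rceil$, $P=J^4$,
$\zeta_l=l/P$ and $\tau=1/(2N)$. For a field $b\in\bR^S$, define
\[\begin{split}
\phi_{P-1}(g,b)&=\log\Big(2^{-|\Lambda_\ell|}\sum_\sigma e^{H(\sigma)+b\cdot\sigma}\Big),\\
\phi_{l-1}(g,b)&=\zeta_l^{-1}\log\bE_z\,e^{\zeta_l\phi_l(g,b+\sqrt\tau z)}\qquad(1\leq l<P),
\end{split}\]
where $z$ is a standard Gaussian vector in $\bR^S$. Each $\phi_l$ is convex in
$(g,b)$ and invariant under the gauge transformations
$(g_e,b_x)\mapsto(g_e\sigma_e,b_x\sigma_x)$. Jensen's inequality gives
\be\label{eq:a2}
0\leq\phi_0(g,0)-\phi_{P-1}(g,0)\leq P/2 .
\ee
Put $b_l=\sqrt\tau(z_1+\dots+z_l)$ and $b_0=0$. For the rest of the proof, the law
of $(g,z_1,\dots,z_{P-1},\sigma)$ has the density
\be\label{eq:a3}
\exp\Big(H(\sigma)+b_{P-1}\cdot\sigma-\frac1P\sum_{l=0}^{P-1}\phi_l(g,b_l)\Big)
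\ee
with respect to the product of the standard Gaussian and uniform measures. Under
this law, $g$ is standard Gaussian, $z_l$ is tilted by $e^{\zeta_l\phi_l}$ given the
past, and $\sigma$ is a Gibbs sample in the field $b_{P-1}$. Let $\bE_l$ and
$\Cov_l$ be conditional on $(g,z_1,\dots,z_l)$. We set $m_l=\bE_l\,\sigma|_S$,
$m_P=\sigma|_S$ and $\mathbf C_l=\Cov_l(\sigma|_S)$. Differentiating the recursion
gives $\nabla_b\phi_l(g,b_l)=m_l$ and
\be\label{eq:a4}
\mathbf A_l:=\nabla_b^2\phi_l(g,b_l)=\sum_{j=l+1}^P\zeta_j\,\bE_l\Cov_{j-1}(m_j),
\qquad \zeta_{l+1}\mathbf C_l\preceq\mathbf A_l\preceq\mathbf C_l\preceq2N .
\ee
The same formula for the second derivative in a coupling shows that the derivative
of $\bE\phi_0(g,0)$ in the variance of $e$ equals
$\frac12\big(1-\frac1P\sum_{l<P}\bE(\bE_l\sigma_e)^2\big)$. Combined with
\eqref{eq:a1} and \eqref{eq:a2}, this yields
\be\label{eq:a5}
\Gamma\leq\frac{2P}V+\sup_{t\in[0,1]}\ \frac1P\sum_{l<P}
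\Big(N^{-2}\,\bE\,\xi\cdot\mathbf C_l\xi+\bE Y_l^2\Big),
\ee
where $\xi=(\eta_x\sigma_x)_{x\in S}$ and $Y_l=\xi\cdot m_l/N$.

\smallskip
\noindent\textbf{Step 2: the covariance term.} Taking $b+\sqrt\tau z$ as the
integration variable in the recursion and differentiating, we find for $l<P-1$ that
\[ \Cov_l(m_{l+1},z_{l+1})=\sqrt\tau\,\mathbf A_l,\qquad
   \Cov_l(z_{l+1})=1+\zeta_{l+1}\tau\mathbf A_l\preceq2 . \]
By Cauchy-Schwarz, the Frobenius norm of $\mathbf A_l$ satisfies
$\tau\|\mathbf A_l\|_{\mathrm F}^2\leq2\,\bE_l|m_{l+1}-m_l|^2$. The martingale
$(m_l)$ obeys $|m_l|^2\leq2N$, and $\|\mathbf A_{P-1}\|_{\mathrm F}\leq2N$. Hence
$\sum_{l<P}\bE\|\mathbf A_l\|_{\mathrm F}^2\leq12N^2$. For
$T_l=N^{-2}\bE\,\xi\cdot\mathbf A_l\xi\leq2N^{-1}\bE\|\mathbf A_l\|_{\mathrm F}$,
this implies
\be\label{eq:a6}
\frac1P\sum_{l<P}T_l\leq\frac7{J^2}.
\ee
We bound $N^{-2}\bE\,\xi\cdot\mathbf C_l\xi$ by $4$ if $\zeta_{l+1}\leq1/J$, and by
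$JT_l$ otherwise, using \eqref{eq:a4}. The covariance terms thus contribute at most
$11/J$ to \eqref{eq:a5}.

\smallskip
\noindent\textbf{Step 3: the mean term.} Split $\{0,\dots,P-1\}$ into $J$ intervals
$I$ of length $J^3$, and let $\bar Y_I$ be the average of $Y_l$ over $l\in I$. The
symmetry between $A$ and $B$ gives $\bE\bar Y_I=0$. By gauge invariance, we may
condition on $\sigma\equiv1$, so that $\xi=\eta$. In \eqref{eq:a3}, replace
$\phi_l(g,b_l)$ by $\phi_l(g,b_l+r\eta)$ for $l\in I$. The exponent is jointly
concave in $(g,z,r)$, so by Pr\'ekopa's theorem the logarithm of the total mass is
concave in $r$. Its second derivative at $r=0$ shows that
\[ J^{-2}\,\bE\bar Y_I^2=\Var\Big(\frac1P\sum_{l\in I}Y_l\Big)\leq\frac1P\sum_{l\in I}T_l . \]
By \eqref{eq:a6}, we get $\frac1J\sum_I\bE\bar Y_I^2\leq7/J$. Moreover, for
$l,l'\in I$,
\[ \bE(Y_l-Y_{l'})^2\leq\frac2N\big(\bE|m_{\max I}|^2-\bE|m_{\min I}|^2\big), \]
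and the right hand sides sum over $I$ to at most $4$. Therefore
$\frac1P\sum_{l<P}\bE Y_l^2\leq22/J$.

Inserting Steps 2 and 3 into \eqref{eq:a5}, we obtain
$\Gamma\leq2J^4/V+33/J\leq CV^{-1/5}$. The claim follows as $\ell\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALR} M. Aizenman, J. L. Lebowitz, D. Ruelle. Some rigorous results on the
Sherrington-Kirkpatrick spin glass model. \emph{Comm. Math. Phys.} 112 (1987).

\bibitem{BS} P. M. Bleher, Ya. G. Sinai. Investigation of the critical point in
models of the type of Dyson's hierarchical models. \emph{Comm. Math. Phys.} 33 (1973).

\bibitem{BM} J. Boursier, J.-C. Mourrat. Free energy of non-convex multi-species
Ising spin glasses with external fields. arXiv:2610.18350.

\bibitem{BL} H. J. Brascamp, E. H. Lieb. On extensions of the Brunn-Minkowski and
Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and
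with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976).

\bibitem{CBG} M. Castellana, A. Barra, F. Guerra. Free-energy bounds for
hierarchical spin models. \emph{J. Stat. Phys.} 155 (2014).

\bibitem{Eh} A. Ehrhard. Sym\'etrisation dans l'espace de Gauss.
\emph{Math. Scand.} 53 (1983).

\bibitem{EK} F. Engler, J. Ko. Synchronization of enriched spin glasses.
arXiv:2611.03587.

\bibitem{FJP} S. Franz, T. J\"org, G. Parisi. Overlap interfaces in hierarchical
spin-glass models. \emph{J. Stat. Mech.} (2009), P02002.

\bibitem{FZ} J. Fr\"ohlich, B. Zegarli\'nski. The high-temperature phase of
long-range spin glasses. \emph{Comm. Math. Phys.} 110 (1987).

\bibitem{GT} F. Guerra, F. L. Toninelli. The thermodynamic limit in mean field spin
glass models. \emph{Comm. Math. Phys.} 230 (2002).

\bibitem{Hu} T. Hutchcroft. The critical two-point function for long-range
percolation on the hierarchical lattice. \emph{Ann. Appl. Probab.} 34 (2024).

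\bibitem{Ka} J.-P. Kahane. Sur le chaos multiplicatif.
\emph{Ann. Sci. Math. Qu\'ebec} 9 (1985).

\bibitem{KAS} G. Kotliar, P. W. Anderson, D. L. Stein. One-dimensional spin-glass
model with long-range random interactions. \emph{Phys. Rev. B} 27 (1983).

\bibitem{Pa} D. Panchenko. The free energy in a multi-species
Sherrington-Kirkpatrick model. \emph{Ann. Probab.} 43 (2015).

\bibitem{Pr} A. Pr\'ekopa. On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} 34 (1973).

\bibitem{PT} \emph{Phase transitions in 1D spin glass models with power law
interactions with and without a random field.} Preprint, arXiv:2612.43423.

\bibitem{RSB} \emph{Replica symmetry breaking in long-range spin glasses: the Dyson
hierarchical model and the one-dimensional ring, with and without a random field.}
Preprint, arXiv:2612.47081.

\end{thebibliography}

\end{document}
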